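# Generators of SLₙ-invariants: a dichotomy and an exponential lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Ikenmeyer, Makam, Oliveira, Walter and Wigderson proved that generators for the $\mathrm{SL}_n$-invariants of tensors of order $4,8,12,\dots$ have no succinct encoding unless $\mathrm{VP}=\mathrm{VNP}$. We prove this for every tensor type of order at least three, including a single cubic form and a single 3-tensor. We also show that succinct encodings always exist in order at most two. For encodings by homogeneous polynomials we prove an unconditional lower bound $2^{\Omega(n)}$ in every order at least three. This bound holds even if the encoded invariants only define the null cone.

## 1. Introduction

We work over $\mathbb C$. Fix $r\ge1$. Let $G=\mathrm{SL}_n^r$, let $T$ be its diagonal torus, and let $V_1,\dots,V_r$ be the standard representations of the factors.

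The *null cone* of a representation $R$ is the common zero set of the homogeneous invariants of positive degree. A set of homogeneous invariants *defines the null cone* if its nonconstant members have this zero set. Homogeneous generating sets, homogeneous separating sets and homogeneous systems of parameters all do so.

Arithmetic circuits have fan-in two, arbitrary complex constants and no degree restriction. We write $\operatorname{size}(f)$ for the least number of nodes in a circuit for $f$. An *encoding* of a set $\mathcal F\subseteq\mathbb C[R]$ is a circuit in the coordinates $x$ of $R$ and auxiliary variables $y$, such that $\mathcal F$ consists of all specializations of its outputs at complex values of $y$. Several outputs $C_i$ can be merged into one, $\sum z_iC_i$, without changing the algebra generated. This gives the single-output form used in [GIMOWW].

An encoding is *homogeneous* if all members of $\mathcal F$ are homogeneous. By taking $y$ generic, this is equivalent to each output being homogeneous in $x$. Different outputs may have different degrees.

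### Previous results

Mulmuley [Mu] conjectured that generators of $\mathbb C[R]^{\mathrm{SL}_n}$ always have encodings of size $\mathrm{poly}(n,\dim R)$. He proved this for fixed $n$ and for matrix tuples under conjugation. For the left-right action, the analogous statement follows from [DM1].

The main theorem of [GIMOWW] refutes the conjecture for $\mathrm{SL}_{2kn}$ acting on $\bigotimes^{2k}\mathbb C^{2kn}$ with $k$ even, unless $\mathrm{VP}=\mathrm{VNP}$. For 3-tensors, that paper proves hardness only under the torus $T$, assuming $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. It asks whether separating invariants, or invariants defining the null cone, have succinct encodings.

Proofs of $\mathrm{VP}\ne\mathrm{VNP}$ were announced in November 2026 [Cl, OA], with a reported bound $\operatorname{size}(\mathrm{per}_m)\ge m^{c(\log m)^{1/3}}$ for all large $m$ (see [Sh, §1]). This would make the theorem of [GIMOWW] unconditional, with a quasipolynomial bound. None of our proofs uses these announcements.

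Derksen and Makam [DM3, DM4] proved exponential degree lower bounds for triples of cubic forms and 5-tuples of 3-tensors. Such bounds give only linear lower bounds on circuit size. Lysikov and Walter [LW] proved that orbit closure intersection for certain tensor actions is at least as hard as graph isomorphism.

### New results

The *order* of an irreducible representation of $G$ is the least $d$ such that it embeds in a tensor product of $d$ spaces of the form $V_\rho$ or $V_\rho^*$.

**Theorem 1.** For each $d\ge3$ there is a constant $C$ such that the following holds for all large $n$. If $R$ has an irreducible constituent of order $d$, then every generating set of $\mathbb C[R]^G$ contains an $f$ with
$$\operatorname{size}(f)\ \ge\ \frac{\operatorname{size}(\mathrm{per}_m)}{Cn^3},\qquad m=\lfloor\sqrt n/C\rfloor .$$
The same bound therefore holds for every encoding of generators.

The main theorem of [GIMOWW] follows by taking $r=1$ and $R=V_1^{\otimes d}$ with $4\mid d$. Theorem 1 also covers $S^3\mathbb C^n$, $\Lambda^3\mathbb C^n$, mixed tensors, and $\mathbb C^n\otimes\mathbb C^n\otimes\mathbb C^n$ under $\mathrm{SL}_n^3$.

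**Theorem 2.** For each $d\ge3$ there is a constant $C$ such that the following holds for all large $n$. Let $R$ have an irreducible constituent of order $d$, and let $H$ be $G$ or $T$. Let $\mathcal F$ be a set of homogeneous $H$-invariants defining the null cone of $H$ on $R$. Then every prime $\ell$ with $C<\ell\le2^{n/C}$ divides the degree of a nonconstant member of $\mathcal F$. Consequently:

1. Some member of $\mathcal F$ has degree $2^{\Omega(n)}$.
2. Every encoding of $\mathcal F$ has size $2^{\Omega(n)}$.
3. If $|\mathcal F|\le n^{O(1)}$, then some member has degree $2^{2^{\Omega(n)}}$.

So the Noether normalization problem stated in [GIMOWW], which asks for homogeneous invariants defining the null cone, has no solution of subexponential size. Their two questions above have negative answers for homogeneous encodings, already for the torus action they propose as a test case. We do not settle those two questions for inhomogeneous encodings of exponential degree.

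**Theorem 3.** If all irreducible constituents of $R$ have order at most two, then some generating set of $\mathbb C[R]^G$ has a homogeneous encoding of size $\mathrm{poly}(n,\dim R)$. The polynomial depends only on $r$.

**Corollary 4.** Let $R_n$ be any representations of $\mathrm{SL}_n^r$ with $\dim R_n\le n^{O(1)}$. Generators have homogeneous encodings of polynomial size if and only if, for all large $n$, all constituents of $R_n$ have order at most two. If $\operatorname{size}(\mathrm{per}_m)=m^{\omega(1)}$, the same equivalence holds for arbitrary encodings.

For $r=1$, the permitted constituents are $\mathbb C$, $V$, $S^2V$, $\Lambda^2V$, their duals, and $\mathfrak{sl}_n$.

*Proof of the corollary.* By the three theorems, it suffices to show that polynomial dimension forces bounded order. The irreducible $\mathrm{SL}_n$-module with highest weight $\sum a_i\varpi_i$ has order at most $\sum a_i\min(i,n-i)$. Weyl's dimension formula is monotone in each $a_i$. Hence, if $a_i>0$, the dimension is at least $\binom ni$. It is also at least $\binom{\lfloor n/2\rfloor+a_i}{a_i}$: by duality assume $i\le n/2$, and vary the last row of a semistandard $i\times a_i$ tableau. So $a_i$ and $\min(i,n-i)$ are both bounded whenever $a_i>0$. ∎

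**Sources of the methods.** We certify closed orbits by the criterion of Dadok and Kac [DK], as in [DM3]. The link between stabilizers and divisibility of degrees appears in [BI], and for systems of parameters in [BDP]. Extracting a lowest-degree term is the idea of [GIMOWW]. We apply it at a nonzero closed orbit, using an infinitesimal form of Luna's slice method [Lu]. Theorem 3 combines Pfaffian invariants as in [LZ] with the degree-bound method of [DM2].

## 2. Closed orbits from hypergraphs

In Sections 2–4, $W\subseteq R$ is irreducible of order $d\ge3$, the integer $n$ is large, and implied constants depend only on $d$.

We use the standard realization of $W$ by mixed tensors [Ko]. There is a space $X=X_1\otimes\dots\otimes X_d$, with each $X_j$ equal to some $V_\rho$ or $V_\rho^*$, such that $W=cX^0$. Here $X^0$ consists of the tensors killed by all contractions, and $c$ is a product of Young symmetrizers permuting equal factors. The identity permutation has coefficient $1$ in $c$.

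Call $j\in[d]$ a *slot*. Put $\sigma_j=1$ if $X_j$ is a standard representation and $\sigma_j=-1$ if it is a dual. Give $X$ the Hermitian product for which the standard basis is orthonormal. It is preserved by $K=\mathrm{SU}_n^r$. Write $x(e)$ for the coordinate of $x\in X$ at $e\in[n]^d$.

If $e$ has distinct entries, its basis tensor lies in $X^0$. Let $w_e\in W$ be the image of that tensor under $c$. These vectors have the following properties.

* The vector $w_e$ is supported on rearrangements of $e$, and $w_e(e)=1$. Its norm does not depend on $e$.
* It has the same weight as the basis tensor at $e$. In particular, a diagonal matrix $D$ acting in all $r$ factors multiplies it by $\prod_jD_{e_j}^{\sigma_j}$.
* A permutation matrix $g$ acting in all $r$ factors sends $w_e$ to $w_{g(e)}$.

A *pattern* on a finite set $P$ is a nonempty finite list of tuples $e\in P^d$ with weights $\omega_e>0$. The *load* of a point $a$ in slot $j$ is $\sum_{e:e_j=a}\omega_e$. The *degree* of the pattern is the largest number of listed tuples containing one point. A pattern is:

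* *even* if the load of each point is independent of the slot;
* *uniform* if all loads equal $1$;
* *linear* if every tuple has distinct entries and any two listed tuples share at most one point.

**Lemma 5.** Take a pattern on $P$ of degree at most $\Delta$, and let $M\ge2^{d^2\Delta+1}$. There is a linear pattern on $P\times\mathbb Z/M$ with $M$ tuples above each original tuple, all of the original weight, in which $(a,z)$ has the same loads as $a$.

*Proof.* Greedily assign colours $\gamma(e)\in\{0,\dots,d\Delta-1\}$ so that intersecting tuples get different colours. Put $s_{e,j}=2^{d\gamma(e)+j}$. Replace $e$ by the tuples $\big((e_j,z+s_{e,j})\big)_{j\in[d]}$ for $z\in\mathbb Z/M$. These have distinct entries, and the loads are as claimed.

Suppose lifts of $e$ and $e'$ share two points. Then
$$s_{e,j}-s_{e,j'}\equiv s_{e',i}-s_{e',i'}\pmod M$$
for the slots $j\ne j'$ and $i\ne i'$ containing them. By the choice of $M$, this is an equality of integers. A nonzero difference of two powers of two determines both powers. So $\gamma(e)=\gamma(e')$ and $j=i$. Since $e$ and $e'$ intersect, they are the same listed tuple, and then the lifts coincide. ∎

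Applying the lemma to a one-point pattern shows that every set with at least $2^{d^2+1}$ elements carries a uniform linear pattern. We call this a *filler*.

**Lemma 6.** For a linear pattern on a subset of $[n]$, put $v=\sum_e\sqrt{\omega_e}\,w_e$. Assume one of the following:

* the pattern is uniform on all of $[n]$; or
* the pattern is even, and each $V_\rho$ occurs in $X$ as often as $V_\rho^*$.

Then $v\ne0$, the orbit $Gv$ is closed, and the stabilizer $K_v$ is Zariski dense in $G_v$.

*Proof.* The $w_e$ have disjoint supports, so $v\neq0$. We show that $\langle v,\xi v\rangle=0$ for all $\xi$ in the Lie algebra $\mathfrak g$.

Let $\xi$ be an off-diagonal matrix unit in one factor. Every tuple in the support of $\xi w_e$ contains exactly $d-1\ge2$ distinct points of $e$. By linearity of the pattern, it is not a rearrangement of any listed tuple. Thus $\xi v\perp v$.

Let $\xi$ be diagonal and traceless in factor $\rho$. Then $\langle v,\xi v\rangle$ is a constant times
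$$\sum_{j\text{ belonging to factor }\rho}\sigma_j\sum_a\xi_{aa}\operatorname{load}_j(a),$$
which vanishes under either hypothesis.

By the Kempf–Ness theorem [KN], a vector orthogonal to $\mathfrak gv$ has a closed orbit.

Finally, write an element of $G_v$ as $k\exp\xi$, with $k\in K$ and $\xi\in\mathfrak g$ Hermitian. The function $t\mapsto\|\exp(t\xi)v\|^2$ has derivative zero at $0$ and equal values at $0$ and $1$. It is strictly convex unless $\xi v=0$. Hence $\xi v=0$ and $k\in K_v$. Moreover, $\exp\xi$ lies in the Zariski closure of $\exp(i\mathbb R\xi)\subseteq K_v$. ∎

## 3. Proof of Theorem 2

**Proposition 7.** For a suitable $C$ and every prime $C<\ell\le2^{n/C}$, there is a nonzero $v\in W$ with closed $G$-orbit and the following property. Every homogeneous $T$-invariant $f$ with $f(v)\ne0$ has degree divisible by $\ell$.

*Proof.* Applying inverse transpose to a factor of $G$ changes neither invariant ring. So we may assume that each $V_\rho$ occurs in $X$ at least as often as $V_\rho^*$. Put $\delta=\sum_j\sigma_j\ge0$, and let $\zeta$ be a primitive $\ell$-th root of unity.

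### Case A: $\delta>0$

The binary expansion of $\ell$ gives a chain $1=x_0<\dots<x_L=\ell$ with $L\le2\log_2\ell$. Each step has the form $x_t=x_{t-1}+x_t'$, where $x_t'=x_{t-1}$ (a doubling) or $x_t'=1$. Let $m_t\le\ell$ be $2$ raised to the number of doublings after step $t$. With formal symbols $[x]$,
$$\sum_{t=1}^Lm_t\big([x_{t-1}]+[x'_t]-[x_t]\big)=\ell\,[1]-[\ell].\tag{1}$$
Indeed, the intermediate symbols cancel, and substituting $[x]\mapsto x$ determines the coefficient of $[1]$.

Let $\Lambda=\{\pm x_t:t<L\}\subseteq\mathbb Z/\ell$. In Steps 1 and 2 we build a pattern on $\Lambda\cup\{0\}$, and positive integers $n_x$, such that:

* every tuple has sum zero and weight at least $1$;
* the load of $x$ in slot $j$ is $n_{\sigma_jx}$;
* $n_1=n_{-1}+1$, and $n_x=n_{-x}$ for $x\ne\pm1$;
* $\sum_xn_x=O(L)$.

*Step 1: the chain.* For each $t$, list $(x_{t-1},x_t',-x_t,0,\dots,0)$ with weight $1+\delta m_t/\ell$, and list its negative with weight $1$. The total weight is $O(L)$. Let $\mu_j(x)$ denote the resulting loads.

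Read (1) in the real vector space generated by $[x]$, for $x\in\mathbb Z/\ell$, subject to $[-x]=-[x]$. It gives $\sum_{j,x}\mu_j(x)[x]=\delta[1]$. Hence, for any integers $n_x$ with the prescribed differences and any $x\in\Lambda$,
$$\sum_j\big(\mu_j(x)-\mu_j(-x)\big)=\delta(n_x-n_{-x})=\sum_j\big(n_{\sigma_jx}-n_{-\sigma_jx}\big).\tag{2}$$

*Step 2: correcting the loads.* Treat each pair $\{x,-x\}\subseteq\Lambda$ separately, starting with $\min(n_x,n_{-x})=0$. The missing loads are
$$\alpha_j=n_{\sigma_jx}-\mu_j(x),\qquad\beta_j=n_{-\sigma_jx}-\mu_j(-x).$$
By (2), $\sum\alpha_j=\sum\beta_j$. For $i\ne j$, add the tuple with $x$ in slot $i$, with $-x$ in slot $j$, and with $0$ elsewhere. Its weight $b_{ij}$ is to be chosen so that $(b_{ij})$ has row sums $\alpha$ and column sums $\beta$.

Since $d\ge3$, the bipartite graph with edges $\{(i,j):i\ne j\}$ is connected. Solving on a spanning tree gives a real solution with $|b_{ij}|\le\|\alpha\|_1+\|\beta\|_1$. Now add the integer $N=1+\lceil\|\alpha\|_1+\|\beta\|_1\rceil$ to every $b_{ij}$ with $i\neq j$, and add $(d-1)N$ to $n_x$ and $n_{-x}$. The equations still hold, and all weights are at least $1$. The total weight added over all pairs is $O(L)$.

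Finally, add the zero tuple, with a weight in $[1,2)$ that makes the total weight an integer. In every slot, the load of $0$ is the total weight minus $\sum_{x\in\Lambda}n_x$. Call this positive integer $n_0$. All four properties now hold.

*Step 3: splitting points.* Multiply the $j$-th entry of every tuple by $\sigma_j$. Now $x$ has load $n_x$ in every slot, and every tuple satisfies $\sum_j\sigma_je_j=0$.

Replace $x$ by $n_x$ points *labelled* $x$, identified with the unit subintervals of $[0,n_x)$. For each slot $j$, also partition $[0,n_x)$ into half-open intervals $I_{e,j}$ of lengths $\omega_e$, one for each tuple with $e_j=x$. A number $u\in[0,\omega_e)$ then determines a tuple of new points: its $j$-th entry is the unit interval containing $\min I_{e,j}+u$. Replace $e$ by the tuples that arise, each weighted by the measure of the corresponding set of $u$.

The new pattern is uniform. Since all $\omega_e\ge1$, a unit interval meets at most two intervals $I_{e,j}$ for each $j$. As $u$ ranges over a half-open interval of length at most $1$, each entry changes at most once. So the new pattern has degree at most $2d(d+1)$.

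*Step 4: the vector.* Apply Lemma 5 with a constant $M$, keeping the labels. This uses $O(\log\ell)$ points. For large $C$, we can therefore put a filler with all labels $0$ on the rest of $[n]$. Lemma 6 gives a nonzero $v$ with closed orbit.

The matrix $D=\operatorname{diag}(\zeta^{\operatorname{label}(a)})$, acting in all factors, fixes $v$. The labels sum to $M\sum_xn_xx=M$ in $\mathbb Z/\ell$, so $\det D=\zeta^M$. Choose $\theta$ with $\theta^n=\zeta^{-M}$. Then $(\theta D,\dots,\theta D)\in T$ multiplies $v$ by $\theta^\delta$.

If $f(v)\ne0$, invariance gives $\theta^{\delta\deg f}=1$. Taking $n$-th powers shows that $\ell\mid M\delta\deg f$. For $C\ge M\delta$, this implies $\ell\mid\deg f$.

### Case B: $\delta=0$

Now each $V_\rho$ occurs as often as its dual. There are $p=d/2\ge2$ slots of each sign.

Choose a chain $0=x_0<\dots<x_L=\ell$ with $L=O(\log\ell)$ and $x_t=c_tx_{t-1}+1$, where $c_t\in\{1,2\}$ and no two consecutive $c_t$ equal $2$. To find it, work backwards. From $x\ge4$, subtract $1$ once or twice to reach an odd number $x'$, and then pass to $(x'-1)/2$. From $x\le3$, count down to $0$.

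Take points $a_t,b_t$ for $0\le t\le L$, labelled $x_t$ and $0$ respectively in $\mathbb Z/\ell$. Identify $a_0=b_0$ and $a_L=b_L$, and identify $b_t=b_{t-1}$ whenever $c_t=2$. These identifications respect the labels. Assign the following entries to step $t$.

| | positive slots | negative slots |
|---|---|---|
| $c_t=1$ | $a_t,\ b_{t-1}$ | $b_t,\ a_{t-1}$ |
| $c_t=2$ | $a_t,\ b_t$ | $a_{t-1},\ a_{t-1}$ |

Fill the remaining $p-2$ slots of each sign with $a_t$. The signed sum of the labels is $1$ in both cases. List all $(p!)^2$ rearrangements within the positive slots and within the negative slots, each with weight $m_t=\prod_{s>t}c_s$. Every point occurs in at most three steps, so the degree is bounded.

Put $u_t=[a_t]-[b_t]$. The formal sum of the positive entries of step $t$, minus the negative entries, is $u_t-c_tu_{t-1}$. Since $u_0=u_L=0$,
$$\sum_tm_t(u_t-c_tu_{t-1})=0 .$$
Together with the symmetrization, this shows that the pattern is even.

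Apply Lemmas 5 and 6, labelling the unused points of $[n]$ by $0$. The matrix $D$, defined as before, multiplies the resulting vector $v$ by $\zeta$. Scalar matrices act trivially because $\delta=0$, so we may rescale $D$ to determinant $1$. Thus $f(v)\ne0$ implies $\ell\mid\deg f$. ∎

**Completion of the proof of Theorem 2.** The vector $v$ lies outside the null cone of $G$, and hence outside that of $T$. So some nonconstant member of $\mathcal F$ is nonzero at $v$, and its degree is divisible by $\ell$. Bertrand's postulate gives statement 1.

If $D_1,\dots,D_k$ are the distinct positive degrees occurring in $\mathcal F$, Chebyshev's estimate gives
$$\sum_{i=1}^k\log_2D_i\ \ge\sum_{\substack{C<\ell\le2^{n/C}\\ \ell\text{ prime}}}\log_2\ell\ =\ 2^{\Omega(n)} .$$
This proves statement 3. A homogeneous encoding of size $s$ has at most $s$ outputs, each homogeneous in $x$ of degree at most $2^s$. So $s^2\ge2^{\Omega(n)}$, which proves statement 2. ∎

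## 4. Proof of Theorem 1

We construct an affine subspace on which the lowest nonconstant Taylor term of every invariant is forced to be a multiple of one hard polynomial. We then show that the multiple is nonzero for some invariant.

### 4.1 A graph and its partition function

Put $k_1=1$. Choose distinct primes $k_2,\dots,k_d\ge5$ such that $k_2,k_3$ exceed $m$ and are $O(m)$, while the others are $O(1)$. Let $A=\prod_j\mathbb Z/k_j$, with standard generators $s_1=0,s_2,\dots,s_d$. Put $k=|A|=O(m^2)$.

Let $\Gamma$ be the bipartite graph with a left and a right copy of $A$, in which an edge of colour $j$ joins the left vertex $a$ to the right vertex $a+s_j$. It is simple and connected.

**Lemma 8.** A homomorphism $\Gamma\to\Gamma$ that is bijective on the edges at each vertex preserves colours.

*Proof.* The map is onto because $\Gamma$ is connected. By finiteness it is an automorphism.

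Consider a closed walk with colours $j_1,\dots,j_6$, in which cyclically consecutive colours differ. The alternating sum of the $s_{j_i}$ is zero. As $k_j\ge5$ for $j\ge2$, the multisets $\{j_1,j_3,j_5\}$ and $\{j_2,j_4,j_6\}$ agree. Hence $j_1=j_4\ne j_3$. Conversely, a walk with colours $i,j,l,i,j,l$ always closes. So a three-edge path extends to such a closed walk exactly when its first and last colours differ.

Our automorphism therefore preserves the property that the first and last colours of a three-edge path agree. It follows that it induces the same permutation of colours at adjacent vertices, and hence at all vertices.

Cycles alternating between colours $i$ and $j$ have length $2k_ik_j$, which determines $\{i,j\}$. So the permutation preserves every pair of colours. Since $d\ge3$, it is the identity. ∎

Let $Q=\{0,1\}^2$. In variables $t_{a,\mathbf q}$, for $a\in A$ and $\mathbf q\in Q^d$, define
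$$Z(t)=\sum_{y:A\to Q}\ \prod_{a\in A}t_{a,(y(a+s_1),\dots,y(a+s_d))}.$$
This polynomial is homogeneous of degree $k$. Different maps $y$ give different monomials.

**Lemma 9.** The permanent $\mathrm{per}_m$ is obtained from $Z$ by substituting variables and the constants $0,1$.

*Proof.* Write $(i,j)$ for $-is_2-js_3\in A$, and call it a *cell* if $1\le i,j\le m$. Write $y(i,j)=(\alpha_{ij},\beta_{ij})$.

If $a$ is not a cell, make its factor $1$ when $y(a)=(0,0)$ and $0$ otherwise. This applies in particular to $(0,j)$ and $(i,0)$, because $k_2,k_3>m$.

The index of the factor at a cell $(i,j)$ records $y(i,j)$, $y(i-1,j)$ and $y(i,j-1)$. Set this factor to $x_{ij}^{\,\epsilon_{ij}}$ if
$$\alpha_{ij}-\alpha_{i-1,j}=\beta_{ij}-\beta_{i,j-1}=:\epsilon_{ij}\in\{0,1\},$$
and if also $\alpha_{ij}=1$ when $i=m$, and $\beta_{ij}=1$ when $j=m$. Otherwise set it to $0$.

In a surviving term, $\alpha$ and $\beta$ are the partial column and row sums of $(\epsilon_{ij})$. So the surviving terms correspond bijectively to permutation matrices, and their sum is $\mathrm{per}_m(x)$. ∎

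### 4.2 The affine subspace

Let $S=\{z\in(\mathbb C^*)^d:z_1\cdots z_d=1\}$. On the set of its $2d$ characters $z_j^{\pm1}$, take the tuples
$$\big(z_{i+1}^{\epsilon\sigma_1},\dots,z_{i+d}^{\epsilon\sigma_d}\big),\qquad i\in\mathbb Z/d,\quad\epsilon=\pm1,$$
with indices read modulo $d$ and all weights $1$. This pattern is uniform.

Lemma 5 turns it into a uniform linear pattern on a set $B$ of constant size. Each $b\in B$ carries a character $\chi_b$ of $S$, and:

* $\prod_{b\in B}\chi_b=1$;
* $\prod_j\chi_{e_j}^{\sigma_j}=1$ for every listed tuple $e$;
* some listed tuple $(b_1,\dots,b_d)$ satisfies $\chi_{b_j}^{\sigma_j}=z_j$ for all $j$.

For large $C$, we can identify $A\times Q\times B$ with a subset of $[n]$ and leave room for a filler. Put a copy of the pattern on each *block* $\{(a,q)\}\times B$, and put a filler on the remaining points. Let $v\in W$ be the vector given by Lemma 6. Define
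$$u_{a,\mathbf q}=w_{((a+s_1,q_1,b_1),\dots,(a+s_d,q_d,b_d))},\qquad u(t)=\sum_{a,\mathbf q}t_{a,\mathbf q}\,u_{a,\mathbf q}.$$

A tuple in the support of $u(t)$ has its entries in $d$ different blocks. A tuple in the support of an element of $\mathfrak gv$ has at least $d-1\ge2$ entries in a single block or in the filler. Therefore
$$u(t)\perp\mathfrak gv.\tag{3}$$

**Lemma 10.** For every $f\in\mathbb C[W]^G$ there is a scalar $c_f$ such that
$$f(v+u(t))=f(v)+c_fZ(t)+(\text{terms of degree}>k).$$

*Proof.* Let one copy of $S$ act on each block through the characters $\chi_b$, simultaneously in all factors of $G$. This torus lies in $G_v$, and it scales each $u_{a,\mathbf q}$. So every monomial of $f(v+u(t))$ is invariant under it.

Fix such a monomial. Let $N_j(a',q)$ count, with multiplicity, its factors $t_{a,\mathbf q}$ with $(a+s_j,q_j)=(a',q)$. Invariance under the copy of $S$ on block $(a',q)$ says that $N_j(a',q)$ is independent of $j$.

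Let $D_a$ be the degree of the monomial in the variables $t_{a,*}$. Summing over $q$ shows that $D_{a'-s_j}$ is independent of $j$. Since $s_1=0$ and the $s_j$ generate $A$, all $D_a$ are equal. Thus the total degree is a multiple of $k$.

In degree $k$, all $D_a$ equal $1$. For each $a'$ there is then a unique $q=y(a')$ with $N_j(a',q)=1$ for all $j$. So the monomial is the term of $Z$ indexed by $y$.

Finally, $\operatorname{Alt}(Q)^A$ acts by even permutations of the blocks. It lies in $G_v$ and permutes the terms of $Z$ transitively. Their coefficients are therefore equal. ∎

**Lemma 11.** There is an $F\in\mathbb C[W]^G$ with $c_F\ne0$.

*Proof.* For a map $\iota:E(\Gamma)\to[n]$ and a vertex $a$, let $\iota_a\in[n]^d$ list the values of $\iota$ on the edges at $a$, in order of colour. Define a form of degree $k$ on $W$ by
$$\varphi(x)=\sum_\iota\ \prod_{a\text{ left}}x(\iota_a)\prod_{a'\text{ right}}\overline{v(\iota_{a'})}.$$
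This is the Hermitian product of $x^{\otimes k}$ with $v^{\otimes k}$, after permuting the $k$ copies of each $X_j$ among themselves. Hence $\varphi$ is $K_v$-invariant.

Let $\pi$ be the orthogonal projection of $W$ onto $(\mathfrak gv)^\perp$. It commutes with $K_v$. By Lemma 6, $\varphi\circ\pi$ is thus a $G_v$-invariant form on $W/\mathfrak gv$.

*Lifting to an invariant.* Let $I$ be the ideal of the smooth closed subvariety $Gv\cong G/G_v$ of $W$. Then $I^k/I^{k+1}$ is the space of sections of the $k$-th symmetric power of the conormal bundle. Its $G$-invariant sections correspond to the $G_v$-invariant vectors of the fibre $S^k(W/\mathfrak gv)^*$. Since $G$ is reductive, the map $(I^k)^G\to(I^k/I^{k+1})^G$ is onto. So there is a $G$-invariant polynomial $F$ with
$$F(v+x)=\varphi(\pi x)+(\text{terms of degree}>k).$$
By (3), $c_FZ(t)=\varphi(u(t))$.

*Nonvanishing.* Fix $q\in Q$, and take $x=\sum_au_{a,(q,\dots,q)}$. Identify the edge of colour $j$ at the left vertex $a$ with the point $(a+s_j,q,b_j)$. This embeds $E(\Gamma)$ in $[n]$.

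Consider a nonzero term of $\varphi(x)$. The left factors force $\iota$ to map the edges at each left vertex bijectively onto the edges at some left vertex. At a right vertex, the values of $\iota$ must be $d$ distinct points in one block. Their $B$-coordinates lie among $b_1,\dots,b_d$, so they are the edges at some right vertex.

Thus $\iota$ defines a homomorphism as in Lemma 8, and it preserves colours. Every factor of the term then has the form $w_e(e)=1$. The identity map contributes such a term. Hence $\varphi(x)$ is a positive integer, and $c_F\ne0$. ∎

**Completion of the proof of Theorem 1.** Since $W$ is a direct summand of $R$, a generating set of $\mathbb C[R]^G$ restricts to a generating set of $\mathbb C[W]^G$. Lemma 10 gives $c_{fg}=f(v)c_g+g(v)c_f$. So the invariants with $c_f=0$ form a subalgebra, which is proper by Lemma 11. Some generator $f$ therefore has $c_f\ne0$.

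Substitute $v+u(t)$ into a smallest circuit for $f$. There are $4^dk=O(n)$ variables $t$, so the resulting size is $O(n\operatorname{size}(f))$. Extracting the homogeneous component of degree $k$ multiplies the size by $O(k^2)=O(n^2)$ [St]. Multiplying by $c_f^{-1}$ and applying Lemma 9 gives
$$\operatorname{size}(\mathrm{per}_m)=O(n^3\operatorname{size}(f)).\qquad∎$$

## 5. Proof of Theorem 3

Let $\mathcal X=\{\mathbb C,V_1,V_1^*,\dots,V_r,V_r^*\}$. The representation $R$ is a direct summand of a sum of at most $\dim R$ spaces $X\otimes X'$ with $X,X'\in\mathcal X$. Restriction of invariants is onto, so we may assume that $R$ is such a sum.

Put $\mathcal V=\bigoplus_{X\in\mathcal X}X$. Using $X\otimes X'=\operatorname{Hom}(X'^*,X)$, regard the components of $x\in R$ and their transposes as endomorphisms $A_1,\dots,A_N$ of $\mathcal V$. A *word* is a nonempty product of the $A_i$. Each word lies in a single block $X\otimes X'$ and depends equivariantly on $x$.

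### Spanning invariants

By the first fundamental theorem for $\mathrm{SL}_n$, invariants are spanned by complete contractions of copies of the components of $x$. In such a contraction, each tensor leg is paired with a dual leg or inserted into a determinant. We regard a leg in $\mathbb C$ as inserted into a $1\times1$ determinant.

The paired components form cycles and paths. A cycle gives the trace of a word. A path gives a word whose two ends enter determinants.

Let $Y$ be the direct sum of one member of $\mathcal X$ for each determinant. The $k$ paths give elements $P_1,\dots,P_k\in\Lambda^2Y$, where $\dim Y=2k$. Their contraction with the determinants equals, up to sign,
$$P_1\wedge\dots\wedge P_k=\text{the coefficient of }z_1\cdots z_k\text{ in }\operatorname{Pf}\Big(\sum_lz_lP_l\Big).\tag{4}$$
To verify this, use multilinearity to reduce to rank-one words. Both sides are then the same product of determinants, up to a fixed sign.

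So invariants of degree at most $D$ are polynomials in traces of words and expressions (4), with $k\le D$ and all words of length at most $D$.

### A polynomial degree bound

We use two known results.

* **(a)** If homogeneous invariants of degree at most $\sigma$ define the null cone, then invariants of degree at most $\max(2,\frac38\sigma^2\dim R)$ generate the invariant ring [De].
* **(b)** If a space $\mathcal B$ of $h\times h$ matrices satisfies $\dim\mathcal BS\ge\dim S$ for every subspace $S$, then $\mathcal B\otimes\operatorname{Mat}_h$ contains an invertible matrix [DM1, IQS].

Fix $x$ outside the null cone. We find an invariant without constant term, of degree $n^{O(1)}$, that is nonzero at $x$.

The values at $x$ of words of length at most $(\dim\mathcal V)^2$ span the values of all words. Call these words *short*. If some word has nonzero trace at $x$, then some short word does, and we are done. Otherwise, some expression (4) with $k\ge1$ is nonzero at $x$.

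Let $J\subseteq\mathcal X$ be the set of spaces occurring in its $Y$. Let $\mathcal B_{XX'}$ be the span of the values at $x$ of words in $X\otimes X'$. For positive integers $\mathbf h=(h_X)_{X\in J}$, put $Y(\mathbf h)=\bigoplus X^{\oplus h_X}$. Let $\mathcal B(\mathbf h)$ be the space of maps $Y(\mathbf h)^*\to Y(\mathbf h)$ whose blocks lie in the corresponding spaces $\mathcal B_{XX'}$. Since $\operatorname{Pf}^2=\det$, some $\mathcal B(\mathbf h)$ contains an invertible matrix.

The hypothesis of (b) holds for $\mathcal B(\mathbf h)$ exactly when, for all choices of subspaces $S_X\subseteq X^*$,
$$\sum_{X\in J}h_X\dim S_X\ \le\ \sum_{X\in J}h_X\dim\Big(\sum_{X'\in J}\mathcal B_{XX'}S_{X'}\Big).\tag{5}$$
Indeed, given $S\subseteq Y(\mathbf h)^*$, let $S_X$ be the sum of its projections to the copies of $X^*$. Enlarging $S$ to $\bigoplus S_X^{\oplus h_X}$ does not change its image under $\mathcal B(\mathbf h)$.

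System (5) is homogeneous, has at most $2r+1$ unknowns, and has integer coefficients in $[-n,n]$. It has a solution with all $h_X\ge1$. Take a vertex of this solution polyhedron and clear denominators. By Cramer's rule, we obtain a positive integer solution with all $h_X=n^{O(1)}$.

Since $\mathcal B(\mathbf h)\otimes\operatorname{Mat}_h=\mathcal B(h\mathbf h)$, result (b) gives an invertible matrix in a space $\mathcal B(\mathbf h')$ with all $h'_X=n^{O(1)}$. Express its blocks as linear combinations of short words. The determinant of the resulting matrix of polynomials is invariant, because $G$ acts on $Y(\mathbf h')$ with determinant $1$. It has no constant term, has degree $n^{O(1)}$, and is nonzero at $x$.

Taking homogeneous components and applying (a), we conclude that the ring is generated in degree at most some $D=\mathrm{poly}(n,\dim R)$.

### The circuit

The matrix
$$M(x,y)=\Big(\sum_iy_{1i}A_i\Big)\prod_{t=2}^D\Big(y_{t0}I+\sum_iy_{ti}A_i\Big)$$
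is equivariant in $x$ for every $y$. It specializes to every word of length at most $D$.

There are at most $(2D+1)^{2r+1}$ direct sums $Y$ of members of $\mathcal X$ with even dimension at most $2D$. For each such $Y$, form an element of $Y\otimes Y$ as follows. In each block, put the sum of $D$ copies of the corresponding block of $M$, using fresh auxiliary variables for every copy. Let $\Omega_Y\in\Lambda^2Y$ be its image.

The polynomials $\operatorname{tr}M$ and $\operatorname{Pf}\Omega_Y$ are invariant for all values of the auxiliary variables. They have polynomial-size circuits, since the Pfaffian does [MSV]. By interpolation in (4), the span of their specializations contains all the traces and expressions (4) needed in degree at most $D$. So these specializations generate the invariant ring.

Their degrees in $x$ are at most $D^2$. Replacing each by its homogeneous components in $x$ [St] gives the required homogeneous encoding. ∎
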